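\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Definition}[Theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\mono}{\rightarrowtail}
\newcommand{\epi}{\twoheadrightarrow}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\CC}{\mathcal C}
\newcommand{\Pres}{\mathsf{Pres}}
\newcommand{\Sur}{\mathsf{Sur}}
\newcommand{\rHC}{\overline{HC}}
\DeclareMathOperator{\colim}{colim}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Coker}{Coker}

\begin{document}

\title{Higher colimits, forgetful functors and homology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Short proofs are given of the theorems of Ivanov, Mikhailov and Sosnilo that express group homology, Hochschild and cyclic homology, and $K_3$ as colimits over free presentations. They rest on one lemma: a functor that depends only on the set or vector space underlying a presentation has no higher colimits. The comparison of higher colimits with simplicial derived functors is not needed for this. It is proved separately in a few lines, with one hypothesis removed.
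\end{abstract}

\maketitle

\section{\bf Introduction}

Let $A$ be a group or an associative algebra. The surjections $F\epi A$ with $F$ free, together with all homomorphisms over $A$, form a category $\Pres(A)$. Any natural expression in $F$ and $R=\Ker(F\epi A)$ is a functor on this category, and its derived colimits are invariants of $A$. Derived limits of such expressions were studied in \cite{IM}. Ivanov, Mikhailov and Sosnilo \cite{IMS} treated colimits, and pointed out that they lacked a simple vanishing criterion like the one available for limits.

We use the following criterion. Suppose that an expression $\Phi(F)$ makes sense, functorially, for every surjection onto $A$ of sets (or of vector spaces, for algebras over a field). Then
$$\colim_0\Phi(F)=\Phi(A),\qquad \colim_n\Phi(F)=0\quad (n\geq1)$$
(Lemma \ref{key}). For example, $F^{\otimes q}$ has no higher colimits, and all derived colimits of $R\otimes F^{\otimes q}$ vanish. In the standard complexes the multiplication of $F$ enters only the differentials, so the criterion applies to all their terms.

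From this we deduce the four main results of \cite{IMS}.
\begin{enumerate}
\item If $G$ is a group and $M$ is a $G$-module, then (Theorem \ref{homology})
$$\colim_n H_1(F,M)=H_{n+1}(G,M),\quad n\geq0.$$

\item If $A$ is a unital algebra over a field and $M$ is an $A$-bimodule, then (Theorem \ref{homology})
\begin{align*}
\colim_n H_1(F,M)&=H_{n+1}(A,M), && n\geq0,\\
\colim_n \Omega(F)\otimes_{F^e}M&=H_{n+1}(A,M), && n\geq1,\\
\colim_n \Omega(F)_\natural&=HH_{n+1}(A), && n\geq1.
\end{align*}
Here $\Omega(F)=\Ker(F\otimes F\epi F)$, $F^e=F^{op}\otimes F$ and $M_\natural=M/[M,F]$.

\item If, in addition, the ground field $k$ has characteristic zero, and $\bar F_\natural=F/(k+[F,F])$, then (Theorems \ref{cyclic} and \ref{RR})
\begin{align*}
\colim_n \bar F_\natural&=\rHC_n(A), && n\geq0,\\
\colim_n\, [F,F]&=\rHC_{n+1}(A), && n\geq1,\\
\colim_n\, [R,R]&=\rHC_{n+3}(A), && n\geq1,\\
\colim_n\, [F,F]/[R,R]&=HH_{n+2}(A), && n\geq2.
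\end{align*}
Two long exact sequences of Connes' type follow (Corollary \ref{connes}).

\item If $A$ is an algebra over a regular noetherian commutative ring, then
$$\colim\tilde K_2(F\times_AF)=\tilde K_3(A).$$
For non-unital rings the same holds with $K_2$ and $K_3$ (Theorem \ref{Kth}).
\end{enumerate}

The proof of (1)--(3) in \cite{IMS} first develops a version of Quillen's Theorem A, a K\"unneth theorem for colimits, and a comparison with simplicial resolutions. For algebras it further uses bimodules over the functor $F$ with their ${\rm Tor}$ spectral sequence, a Magnus embedding, and Quillen's exact sequences for a free extension \cite{QuillenC}. We assume none of these. Besides basic homological algebra, we quote for (1)--(3) only the textbook computation of the homology of free groups and free algebras. For (4) we rely, as \cite{IMS} does, on Gersten's theorem and on the classical description of relative $K_2$; what becomes shorter there is the computation of the colimit. The Hopf-type formula that supplements the main results in \cite{IMS} contains no colimits, and we do not reprove it.

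Several ideas are borrowed. Lemma \ref{key} is a case of the homotopy finality of right adjoints (cf.\ \cite[\S1]{QuillenK}). It plays the role that contractibility of the underlying simplicial set of a resolution plays for Barr and Beck \cite{BB}. The use of standard complexes as acyclic resolutions comes from \cite{IMS}, as do the norm computation in Lemma \ref{norm} and the idea of passing from $[R,R]$ to $R^2/[R,R]$. That cyclic homology is the derived functor of $F/[F,F]$ goes back to Feigin and Tsygan \cite{FT}. The complex $W$ of Section 5 is the first step of Quillen's construction in \cite{QuillenC}, and the sequences \eqref{Q1} and \eqref{Q2}, which we prove directly, are low-degree cases of his. Our contribution is to notice that Lemma \ref{key} can replace the general theory, and that applying it to $W$ computes the colimits of $[R,R]$.

Section 2 contains the criterion. In Section 3, which the later sections do not use, we prove the comparison with simplicial resolutions for an arbitrary functor on presentations. Statements (1) and (2) are proved together in Section 4, statement (3) in Section 5, and statement (4) in Section 6.

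\section{\bf Derived colimits and forgetful functors}

As in \cite{IMS}, presentations are taken in one universe and the values of functors in a larger one, so that all index categories are small.

Let $\CC$ be a small category and let $\mathcal A$ be an abelian category with exact direct sums and enough projectives. We write $\colim_n$ for the left derived functors of $\colim:\mathcal A^\CC\to\mathcal A$. For $x\in\CC$ and a projective $P\in\mathcal A$, define a functor $P[x]$ by
$$P[x](y)=\bigoplus_{\CC(x,y)}P.$$
The Yoneda lemma gives ${\rm Hom}(P[x],\Phi)={\rm Hom}(P,\Phi(x))$. Hence $P[x]$ is projective, $\colim P[x]=P$, and every functor has a resolution by direct sums of functors $P[x]$. We call such a resolution \emph{standard}.

A functor is \emph{acyclic} if its $\colim_n$ vanish for $n\geq1$. Derived colimits can be computed from any resolution by acyclic functors. For a short exact sequence $\Phi'\mono\Phi\epi\Phi''$ the long exact sequence gives
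\begin{equation}\label{shift}
\begin{aligned}
\colim_n\Phi'&\cong\colim_n\Phi && (n\geq1) &&\text{if $\Phi''$ is acyclic},\\
\colim_n\Phi'&\cong\colim_{n+1}\Phi'' && (n\geq1) &&\text{if $\Phi$ is acyclic},\\
\colim_n\Phi&\cong\colim_n\Phi'' && (n\geq2) &&\text{if $\Phi'$ is acyclic}.
\end{aligned}
\end{equation}

Now let $A$ be a group, a ring or an algebra. Denote by $\Sur(A)$ the category of surjections of sets $X\epi A$ and all maps over $A$. For an algebra over a field we may instead take vector spaces and linear maps, and we do so in Sections 4 and 5. In either case the identity of $A$ is a terminal object of $\Sur(A)$, denoted simply by $A$. The forgetful functor
$$U:\Pres(A)\longrightarrow\Sur(A)$$
has a left adjoint $L$, which takes the free object on $X$.

\begin{Definition}
A functor on $\Pres(A)$ is \emph{elementary} if it has the form $\Phi U$ for some $\Phi:\Sur(A)\to\mathcal A$.
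\end{Definition}

\begin{Lemma}\label{key}
An elementary functor $\Phi U$ is acyclic, and the maps $F\epi A$ induce an isomorphism $\colim\Phi U\cong\Phi(A)$. In particular, constant functors are acyclic.
\end{Lemma}
\begin{proof}
Take a standard resolution $Q_\bullet$ of $\Phi$. By adjunction $P[X]\circ U=P[LX]$, so $Q_\bullet U$ is a standard resolution of $\Phi U$. The map $\colim Q_\bullet U\to Q_\bullet(A)$ is an isomorphism: since $A$ is terminal, on a summand $P[X]$ it is the identity of $P$. Finally, $Q_\bullet(A)$ is a resolution of $\Phi(A)$.
\end{proof}

Note that nothing is required of morphisms between elementary functors. They may use the multiplication of $F$.

\section{\bf Simplicial resolutions}

Let $\CC$ be a small category with finite limits and colimits and with enough projectives relative to effective epimorphisms. In this section $\Pres(c)$ is the full subcategory of $\CC\!\downarrow\!c$ formed by the effective epimorphisms $p\epi c$ with $p$ projective. A \emph{simplicial projective resolution} of $c$ is an augmented simplicial object $p_\bullet\to c$ with projective terms such that $\CC(p,p_\bullet)\to\CC(p,c)$ is a trivial Kan fibration for every projective $p$. All the maps $p_n\to c$ are then effective epimorphisms \cite[II, \S4, Prop.~2]{QuillenH}, so $p_\bullet$ is a simplicial object of $\Pres(c)$.

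The next theorem is proved in \cite{IMS} for functors that extend to the category of all projective objects over $c$. The classical method of acyclic models (cf.\ \cite{BB}) needs no such extension.

\begin{Theorem}
For every functor $\Phi:\Pres(c)\to\mathcal A$ and every $n\geq0$,
$$\colim_n\Phi\cong\pi_n\Phi(p_\bullet).$$
\end{Theorem}
\begin{proof}
For a presentation $x:p\epi c$, the simplicial set $\Pres(c)(x,p_\bullet)$ is the fibre of $\CC(p,p_\bullet)\to\CC(p,c)$ over $x$, so it is contractible. The augmentation of its integral chain complex is therefore a chain homotopy equivalence. Tensoring with $P$, we see that $P[x](p_\bullet)\to P=\colim P[x]$ is one too.

Let $Q_\bullet$ be a standard resolution of $\Phi$. By the above and the exactness of direct sums, $Q_q(p_\bullet)$ resolves $\colim Q_q$ for each $q$. Also $Q_\bullet(p_n)$ resolves $\Phi(p_n)$ for each $n$. So both $\colim Q_\bullet$ and $\Phi(p_\bullet)$ are quasi-isomorphic to the total complex of $Q_\bullet(p_\bullet)$.
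\end{proof}

\section{\bf Group homology and Hochschild homology}

In this section either $A$ is a group and $M$ is an $A$-module, or $A$ is a unital algebra over a field $k$ and $M$ is an $A$-bimodule. The homology $H_*(F,M)$ is computed by the standard complex, with differential $b$ and terms
$$C_q(F,M)=M\otimes\ZZ[F^q]\qquad\text{or}\qquad C_q(F,M)=M\otimes F^{\otimes q}.$$
In both cases $H_q(F,-)=0$ for $q\geq2$ \cite[6.2.7, 9.1.6]{Weibel}. For the tensor algebra $F=T(V)$ the reason is that
\begin{equation}\label{omega}
F\otimes V\otimes F\cong\Omega(F),\qquad 1\otimes v\otimes1\mapsto v\otimes1-1\otimes v.
\end{equation}
Put
$$D(F,M)=C_1(F,M)/bC_2(F,M),$$
and define $D(A,M)$ in the same way. For algebras, the bar resolution presents $\Omega(F)$ as the cokernel of $F^{\otimes4}\to F^{\otimes3}$. Hence
$$D(F,M)=\Omega(F)\otimes_{F^e}M,\qquad D(F,F)=\Omega(F)_\natural,$$
where $m\otimes f$ corresponds to $(f\otimes1-1\otimes f)\otimes m$.

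\begin{Theorem}\label{homology}
There are isomorphisms
\begin{align*}
\colim_nD(F,M)&\cong H_{n+1}(A,M), && n\geq1,\\
\colim_nH_1(F,M)&\cong H_{n+1}(A,M), && n\geq0.
\end{align*}
For algebras, the map $D(F,F)\to D(F,A)$ induces isomorphisms on all derived colimits. In particular, $\colim_n\Omega(F)_\natural\cong HH_{n+1}(A)$ for $n\geq1$.
\end{Theorem}
\begin{proof}
Since $H_q(F,M)=0$ for $q\geq2$, the complex
$$\dots\longrightarrow C_3(F,M)\longrightarrow C_2(F,M)\longrightarrow C_1(F,M)$$
is a resolution of $D(F,M)$. Its terms are elementary. By Lemma \ref{key} they are acyclic, and the colimit of the complex is $\dots\to C_2(A,M)\to C_1(A,M)$. This gives the first isomorphism, and also $\colim D(F,M)=D(A,M)$. The same argument applies to $D(F,F)$, and $C_\bullet(F,F)\to C_\bullet(F,A)$ becomes the identity of $C_\bullet(A,A)$ in the colimit. This gives the last assertion.

The image $B$ of $b:C_1(F,M)\to M$ equals that of $b:C_1(A,M)\to M$, so it is constant. The exact sequence
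$$0\longrightarrow H_1(F,M)\longrightarrow D(F,M)\longrightarrow B\longrightarrow0$$
now gives the second isomorphism for $n\geq1$. For $n=0$ it gives
$$\colim H_1(F,M)=\Ker(D(A,M)\to B)=H_1(A,M),$$
because $\colim_1B=0$.
\end{proof}

\section{\bf Cyclic homology}

In this section $A$ is a unital algebra over a field $k$ of characteristic zero. The cyclic homology $HC_*(A)$ is the homology of Connes' quotient of the Hochschild complex \cite[2.1.5]{Loday}:
\begin{gather*}
C^\lambda_q(A)=A^{\otimes(q+1)}/(1-t),\\
t(a_0\otimes\dots\otimes a_q)=(-1)^qa_q\otimes a_0\otimes\dots\otimes a_{q-1}.
\end{gather*}
The reduced groups $\rHC_*(A)$ are the homology of the cone $\bar C^\lambda(A)$ of the map $C^\lambda(k)\to C^\lambda(A)$. For a free algebra, $HC_q(k)\to HC_q(F)$ is an isomorphism for $q\geq1$ \cite[3.1.6]{Loday}. It is injective for $q=0$, since $F$ has an augmentation. Thus $k\cap[F,F]=0$ and
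\begin{equation}\label{free}
\rHC_0(F)=\bar F_\natural,\qquad \rHC_q(F)=0\quad(q\geq1),\qquad HC_1(F)=0.
\end{equation}

\subsection{The functors $\bar F_\natural$ and $[F,F]$}

\begin{Theorem}\label{cyclic}
There are isomorphisms $\colim_n\bar F_\natural\cong\rHC_n(A)$ for $n\geq0$, and $\colim_n[F,F]\cong\rHC_{n+1}(A)$ for $n\geq1$.
\end{Theorem}
\begin{proof}
By \eqref{free}, $\bar C^\lambda(F)$ is a resolution of $\bar F_\natural$. Its terms are elementary, so they are acyclic and its colimit is $\bar C^\lambda(A)$. For the second isomorphism apply \eqref{shift} to $k\oplus[F,F]\mono F\epi\bar F_\natural$.
\end{proof}

\begin{Remark}
The first formula is stated here as in \cite[\S5]{IMS}; the introduction of that paper omits the bar. By the sequence $k\mono F_\natural\epi\bar F_\natural$, this makes no difference for $n\geq2$, while $\colim_1F_\natural$ embeds in $\rHC_1(A)$ with cokernel $k\cap[A,A]$ when $A\ne0$.
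\end{Remark}

\begin{Lemma}\label{norm}
The map $f\mapsto1\otimes f$ induces an isomorphism $d:\bar F_\natural\to H_1(F,F)$.
\end{Lemma}
\begin{proof}
Let $F=T(V)$. By \eqref{omega}, $D(F,F)=F\otimes V=\bigoplus_{m\geq1}V^{\otimes m}$. On $V^{\otimes m}$ the map $b:D(F,F)\to F$ is $1-\tau$, where $\tau$ is the cyclic permutation. So $H_1(F,F)$ is the sum over $m\geq1$ of the invariants of $\tau$, and $\bar F_\natural$ is the sum of the coinvariants. In $D(F,F)$ we have $f\otimes gh=fg\otimes h+hf\otimes g$. It follows that $1\otimes1=0$ and $1\otimes f=(1+\tau+\dots+\tau^{m-1})f$ for $f\in V^{\otimes m}$. This is the norm map from coinvariants to invariants, which is bijective in characteristic zero.
\end{proof}

\subsection{The functors $[R,R]$ and $[F,F]/[R,R]$}

Consider the complexes
$$J=\Ker\big(C^\lambda(F)\epi C^\lambda(A)\big),\qquad W=\Ker\big(C_\bullet(F,R)\to C^\lambda(F)\big).$$
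The space $J_q$ is spanned by tensors with a factor in $R$, and this factor can be rotated to the first place. So there is an exact sequence
\begin{equation}\label{WJ}
0\longrightarrow W\longrightarrow C_\bullet(F,R)\longrightarrow J\longrightarrow0.
\end{equation}

\begin{Lemma}\label{W}
There are isomorphisms, natural in the presentation,
$$H_0(W)=0,\qquad H_1(W)\cong R^2/[R,R],\qquad H_q(W)\cong\rHC_{q+2}(A)\quad(q\geq2),$$
and natural exact sequences
\begin{gather}
0\to\rHC_3(A)\to R^2/[R,R]\xrightarrow{\ \delta\ }H_1(F,R)\to\rHC_2(A)\to0,\label{Q1}\\
0\to H_1(F,R)\xrightarrow{\ i\ }H_1(F,F)\to H_1(F,A)\to HC_1(A)\to0,\label{coef}
\end{gather}
where $\delta(rs)$ is the class of $r\otimes s+s\otimes r$ and $i$ is induced by $R\subseteq F$.
\end{Lemma}
\begin{proof}
Below $r,s\in R$ and $f\in F$. Clearly $W_0=0$. Since $C_1^\lambda(F)=\Lambda^2F$, the space $W_1$ consists of the symmetric tensors in $R\otimes F$, and these lie in $R\otimes R$. So $W_1$ is the symmetric square of $R$, with product $r\circ s=r\otimes s+s\otimes r$.

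To find $W_2$, choose a linear splitting $F=R\oplus S$. Omitting tensor signs, we have
$$C_2(F,R)=RRR\oplus RRS\oplus RSR\oplus RSS.$$
The passage to $C_2^\lambda(F)$ takes coinvariants of the first summand, identifies the second with the third, and imposes no other relations. Hence $W_2$ is spanned by the elements $r\otimes s\otimes f-s\otimes f\otimes r$. The boundary of such an element is
$$(rs\otimes f-r\otimes sf+fr\otimes s)-(sf\otimes r-s\otimes fr+rs\otimes f)=s\circ fr-sf\circ r.$$
Thus $H_1(W)$ is the quotient of $R\otimes_FR$ by the elements $r\otimes s-s\otimes r$. The algebra $F$ is hereditary \cite[9.1.6]{Weibel}, so $R$ is a projective left $F$-module and $R\otimes_FR=R^2$. Therefore $H_1(W)\cong R^2/[R,R]$, with $r\circ s$ corresponding to $rs$.

The complex $J$ is also the kernel of $\bar C^\lambda(F)\epi\bar C^\lambda(A)$, so \eqref{free} gives $H_q(J)\cong\rHC_{q+1}(A)$ for $q\geq1$. As $H_q(F,R)=0$ for $q\geq2$, the long exact sequence of \eqref{WJ} yields both \eqref{Q1} and $H_q(W)\cong H_{q+1}(J)\cong\rHC_{q+2}(A)$ for $q\geq2$.

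It also yields $H_0(F,R)=H_0(J)$. Since $HC_1(F)=0$, the kernel of the map $H_0(J)\to HC_0(F)=H_0(F,F)$ is $HC_1(A)$. So \eqref{coef} is the long exact sequence of $H_*(F,-)$ for $R\mono F\epi A$.
\end{proof}

\begin{Theorem}\label{RR}
There are isomorphisms
\begin{align*}
\colim_n\,[R,R]&\cong\rHC_{n+3}(A), && n\geq1,\\
\colim_n\,[F,F]/[R,R]&\cong HH_{n+2}(A), && n\geq2.
\end{align*}
\end{Theorem}
\begin{proof}
Since $R$ is a projective left $F$-module, the bar complex $R\otimes F^{\otimes\bullet}\otimes R$ resolves $R\otimes_FR=R^2$. The terms of this complex and the terms of $W$ are defined for any linear surjection onto $A$, and vanish when its kernel is zero. By Lemma \ref{key}, all derived colimits of $R^2$ and of each $W_q$ are zero.

Consequently the hyperhomology spectral sequence $E^2_{p,q}=\colim_pH_q(W)$ converges to zero. By Lemma \ref{W}, $H_0(W)=0$ and $H_q(W)$ is constant for $q\geq2$, so $E^2$ is concentrated in the row $q=1$ and the column $p=0$. Hence the differential $E^p_{p,1}\to E^p_{0,p}$ is an isomorphism
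$$\colim_pR^2/[R,R]\cong\rHC_{p+2}(A),\qquad p\geq2.$$
Applying \eqref{shift} to $[R,R]\mono R^2\epi R^2/[R,R]$, we get the first formula.

For the second, let $\varphi:R^2/[R,R]\to\bar F_\natural$ be induced by the inclusion, and put
$$N=\Coker\varphi=F/(k+[F,F]+R^2).$$
The identity $b(1\otimes r\otimes s)=r\circ s-1\otimes rs$ shows that $d\varphi=i\delta$. Here $d$ is bijective and $i$ is injective. So $\Ker\varphi=\Ker\delta=\rHC_3(A)$, and $N$ is an extension of $\Coker i$ by $\Coker\delta$. By \eqref{Q1} and \eqref{coef} we obtain an exact sequence
\begin{equation}\label{Q2}
0\to\rHC_2(A)\to N\to H_1(F,A)\to HC_1(A)\to0.
\end{equation}
By the definition of $\varphi$, the sequence
\begin{equation}\label{last}
0\to\Ker\varphi\to k\oplus\frac{[F,F]}{[R,R]}\to F/R^2\to N\to0
\end{equation}
is exact too. The functor $F/R^2$ is acyclic, because $F$ is acyclic and $\colim_*R^2=0$. The functors $k$ and $\Ker\varphi$ and the outer terms of \eqref{Q2} are constant. Cutting \eqref{last} and \eqref{Q2} into short exact sequences and using \eqref{shift}, we find for $n\geq2$
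$$\colim_n\frac{[F,F]}{[R,R]}\cong\colim_{n+1}N\cong\colim_{n+1}H_1(F,A).$$
The last group is $HH_{n+2}(A)$ by Theorem \ref{homology}.
\end{proof}

\subsection{Exact sequences of Connes' type}

By Lemma \ref{norm}, the kernel of the surjection $b:\Omega(F)_\natural=D(F,F)\epi[F,F]$ is $\bar F_\natural$. In the next statement we omit the argument $A$.

\begin{Corollary}\label{connes}
The short exact sequences
$$\bar F_\natural\mono\Omega(F)_\natural\epi[F,F],\qquad [R,R]\mono[F,F]\epi[F,F]/[R,R]$$
induce, respectively, long exact sequences
\begin{gather*}
\dots\to\rHC_2\to HH_3\to\rHC_3\to\rHC_1\to HH_2\to\rHC_2,\\
\dots\to\rHC_4\to HH_5\to\rHC_5\to\rHC_3\to HH_4\to\rHC_4\to\rHC_2.
\end{gather*}
\end{Corollary}
\begin{proof}
Substitute Theorems \ref{homology}, \ref{cyclic} and \ref{RR} into the long exact sequences of derived colimits.
\end{proof}

\section{\bf The third K-functor}

For an ideal $I$ of a ring $B$, let $K_n(B,I)$ be the $n$th homotopy group of the homotopy fibre of $K(B)\to K(B/I)$. Let $k$ be a regular noetherian commutative ring. For a $k$-algebra $B$, let $\tilde K_n(B)$ be the $(n-1)$st homotopy group of the homotopy fibre of $K(k)\to K(B)$, as in \cite[\S7]{IMS}. For a non-unital ring $B$ one sets $K_n(B)=\tilde K_n(B_+)$, where $k=\ZZ$ and $B_+=\ZZ\oplus B$. We use two classical theorems.
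\begin{itemize}
\item (Gersten \cite{Gersten}.) For a free $k$-algebra $F$, the maps $K_n(k)\to K_n(F)$ are isomorphisms.
\item (Guin-Wal\'ery and Loday \cite{GWL}, Keune \cite{Keune}.) For ideals $I_1,I_2$ of a ring $B$ with $I_1\cap I_2=0$, there is a natural exact sequence
$$I_1\otimes_\ZZ I_2\longrightarrow K_2(B,I_1)\longrightarrow K_2\big(B/I_2,(I_1+I_2)/I_2\big)\longrightarrow0.$$
\end{itemize}

\begin{Theorem}\label{Kth}
For a $k$-algebra $A$ and its presentations by free $k$-algebras,
$$\colim\tilde K_2(F\times_AF)\cong\tilde K_3(A).$$
For a non-unital ring $A$ and its presentations by free non-unital rings,
$$\colim K_2(F\times_AF)\cong K_3(A).$$
\end{Theorem}
\begin{proof}
Take $B=F\times_AF$, $I_1=R\times0$ and $I_2=0\times R$, so that $B/I_1\cong B/I_2\cong F$. By Gersten's theorem the composite $K_*(k)\to K_*(B)\to K_*(B/I_1)$ is an isomorphism, whence $K_2(B,I_1)\cong\tilde K_2(B)$. By the same theorem $K_2(F,R)\cong\tilde K_3(A)$. So we have an exact sequence of functors
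$$R\otimes_\ZZ R\longrightarrow\tilde K_2(F\times_AF)\longrightarrow\tilde K_3(A)\longrightarrow0.$$
In the non-unital case we use this sequence for $F_+\epi A_+$, noting that $F_+\times_{A_+}F_+=(F\times_AF)_+$.

In both cases it remains to show that $\colim R\otimes_\ZZ R=0$. The set $R$ is the fibre of $F\epi A$ over $0$, so the free abelian group $\ZZ[R\times R]$ is elementary with respect to sets. By Lemma \ref{key} its colimit is $\ZZ$, generated by the class of $(0,0)$. The natural surjection $\ZZ[R\times R]\epi R\otimes_\ZZ R$ induces a surjection on colimits and kills $(0,0)$.
\end{proof}

\end{document}
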